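\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newtheorem{assumption}[theorem]{{\sc Assumption}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\babs}[1]{\bigl\lvert #1\bigr\rvert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[A short proof of error bounds for random sums]{A short proof of
D\"obler's Berry-Esseen and Wasserstein bounds for non-randomly centered
random sums}
\author{Claude}
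\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D\"obler's bounds on the Wasserstein and Kolmogorov
distances between a standardized random sum of i.i.d.\ variables and the
standard normal law. Both bounds are read off from one identity for
deterministic functions of the summation index. For the Kolmogorov distance we
make the summands Gaussian before applying Stein's method, after which the
estimate is the same Taylor expansion as for the Wasserstein distance. Neither
zero biasing nor concentration inequalities are needed. No constant is
increased, six of the thirteen terms of the Kolmogorov bound disappear, and the
size-bias coupling of the index need not be monotone. We also show that a
factor which is misprinted in the original statement has to be restored.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}
Consider i.i.d.\ real random variables $X_1,X_2,\dotsc$ and an index $N$ which
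is independent of them and takes its values in $\Z_+=\{0,1,\dotsc\}$. We are
concerned with the normal approximation of the \textit{random sum}
\begin{equation}\label{defrs}
S:=\sum_{j=1}^N X_j\,.
\end{equation}
The limit theory of such sums goes back to Robbins \cite{Rob48} and is the
subject of the monograph \cite{GneKo96}. For centered summands, rates of
convergence can be obtained by conditioning on $N$ and replacing the summands
with Gaussian ones, see e.g.\ \cite{Doe12}. If $E[X_1]\neq0$, then the
fluctuations of $N$ enter $S$ at first order, and an error bound must also
measure how close $N$ is to being normal. Englund \cite{Eng83} does this
through the Kolmogorov distance between $N$ and a normal variable. Sharper
results are known for special indices, for instance Poisson and mixed Poisson
ones \cite{KorShev12,Shev18}.

For a general index, D\"obler \cite[Theorem 2.5]{Doe15} proved explicit
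Wasserstein and Kolmogorov bounds in terms of a coupling of $N$ with its size
biased distribution, as used for normal approximation in \cite{GolRin96}. Daly
\cite{Daly} later gave Wasserstein bounds by zero-bias couplings when the
summands are centered or the index is Poisson. We know of no other proof of the
general theorem. The proof in \cite{Doe15} combines the size-bias coupling with
a zero-bias transformation for non-centered variables. Most of its length is
caused by the jump in the derivative of the Stein solution for a half-line,
which is handled by a special Taylor estimate and two concentration
inequalities, one of them derived from the classical Berry-Esseen theorem.

The purpose of this note is to show that these tools can be avoided. From
\cite{Doe15} we keep the splitting of $S-E[S]$ into $S-E[S\,|\,N]$ and
$E[S\,|\,N]-E[S]$ and the size biasing of the index, and we make two changes.
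First, we integrate out the summands at the start. Only deterministic functions
of the index remain, so no random sums have to be coupled. For the Wasserstein
distance this gives a condensed form of D\"obler's argument, with Stein's
classical leave-one-out expansion in place of zero biasing. Second, for the
Kolmogorov distance, we apply the classical Berry-Esseen theorem \textit{before}
Stein's method, as \cite{Doe12} does in the centered case. Gaussian summands
smooth out the jump, and the Wasserstein computation then applies with a
different Lipschitz constant. (For another use of Stein's method for
conditionally Gaussian variables see \cite{BarErh}.) A one-line covariance
identity, \eqref{weights} below, shows that the cost of the replacement is
covered by terms which are already present in D\"obler's bound.

Section \ref{results} states the bounds and compares them term by term with
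those of \cite{Doe15}. Section \ref{stein} lists the standard facts which we
use. The theorems are proved in Section \ref{proof}, up to an elementary lemma
on sums of fixed length. Section \ref{Appendix} contains the proof of that lemma
and the example concerning the misprint. No result of \cite{Doe15} is used.

\section{Main results}\label{results}
The \textit{Wasserstein distance} $d_\W(X,Y)$ and the \textit{Kolmogorov
distance} $d_\K(X,Y)$ are the suprema of $\abs{E[h(X)]-E[h(Y)]}$ over all
$1$-Lipschitz functions $h$ and over all indicators $h=h_z:=1_{(-\infty,z]}$,
$z\in\R$, respectively. Throughout, $Z$ is standard normal. A random variable
$N^s$ has the \textit{$N$-size biased distribution} if
\begin{equation}\label{sbdef}
E[Ng(N)]=E[N]\,E[g(N^s)]
\end{equation}
for all bounded or nonnegative $g$. In particular, $N^s\geq1$ almost surely. We
use the setting and the notation of \cite{Doe15}.

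\begin{assumption}\label{genass}
The index $N$ and the i.i.d.\ sequence $X_1,X_2,\dotsc$ are independent, and
$N$ and $\abs{X_1}$ have finite third moments. We write
\begin{gather*}
\alpha:=E[N]\,,\quad\gamma^2:=\Var(N)\,,\\
a:=E[X_1]\,,\quad b^2:=E[X_1^2]\,,\quad c^2:=\Var(X_1)\,,\quad
d^3:=E\abs{X_1-a}^3
\end{gather*}
and assume that $\sigma^2:=\Var(S)=\alpha c^2+a^2\gamma^2$ is positive. The
standardized sum is $W:=(S-\alpha a)/\sigma$.
\end{assumption}

By $C_\K<1/2$ we denote the constant of the classical Berry-Esseen theorem, see
\eqref{be}.

\begin{theorem}\label{maintheo}
Under Assumption \ref{genass}, let $(N,N^s)$ be any coupling of $N$ with its
size biased distribution, and put $D:=N^s-N$ and
$\Lambda:=\sqrt{\Var(E[D\,|\,N])}$.
\begin{enumerate}[{\normalfont (a)}]
\item We have
\begin{align*}
d_\W(W,Z)&\leq\frac{2c^2b\gamma^2}{\sigma^3}+\frac{3\alpha d^3}{\sigma^3}
+\sqrt{\frac2\pi}\,\frac{\alpha a^2}{\sigma^2}\Lambda\\
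&\quad+\frac{2\alpha a^2b}{\sigma^3}E\bigl[1_{\{D<0\}}D^2\bigr]
+\frac{\alpha\abs{a}b^2}{\sigma^3}E[D^2]\,.
\end{align*}
\item If $c>0$, then
$\displaystyle d_\K(W,Z)\leq\frac{\alpha a^2}{\sigma^2}\Lambda+A_1+A_2+A_3$,
where
\begin{align*}
A_1&:=\frac{C_\K\alpha d^3}{c^3\sigma^2}\,
E\biggl[\frac{c^2+a^2\abs{D}}{\sqrt N}\,1_{\{N\geq1\}}\biggr]\,,\\
A_2&:=\frac{\alpha}{\sigma^2}\,E\bigl[(c^2+\abs{a}bD)1_{\{N=0\}}\bigr]\,,\\
A_3&:=\frac{\alpha b}{c\sigma^2\sqrt{2\pi}}\,
E\biggl[\frac{c^2\abs{D}+\bigl(\frac12\abs{a}b+a^21_{\{D<0\}}\bigr)D^2}
{\sqrt{\min(N,N^s)}}\,1_{\{N\geq1\}}\biggr]\,.
\end{align*}
\end{enumerate}
\end{theorem}

Part (a) is exactly Theorem 2.5 (a) of \cite{Doe15}. Part (b) of that theorem
assumes $c>0$ and $D\geq0$ and asserts that
$d_\K(W,Z)\leq K_1+\dotsb+K_{13}$. With
$\nu_j:=E[D^jN^{-1/2}1_{\{N\geq1\}}]$, where $D^0:=1$, the terms are as follows
(see Remark \ref{misprint} concerning $K_{12}$):
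{\allowdisplaybreaks
\begin{align*}
K_1&=\frac{(\sqrt{2\pi}+4)\alpha bc^2}{4\sigma^3}\sqrt{E[D^2]}\,,&
K_2&=\frac{(3\sqrt{2\pi}+4)\alpha d^3}{8\sigma^3}\,,\\
K_3&=\frac{\alpha c^3}{\sigma^3}\,,&
K_4&=\Bigl(\frac72\sqrt2+2\Bigr)\frac{\sqrt\alpha\,d^3}{c\sigma^2}\,,\\
K_5&=\frac{\alpha c^2}{\sigma^2}P(N=0)\,,&
K_6&=\frac{\alpha d^3}{c\sigma^2}\,\nu_0\,,\\
K_7&=\frac{\alpha a^2}{\sigma^2}\Lambda\,,&
K_8&=\frac{\alpha\abs{a}b^2}{2\sigma^3}\sqrt{E\bigl[(E[D^2\,|\,N])^2\bigr]}\,,\\
K_9&=\frac{\sqrt{2\pi}\,\alpha\abs{a}b^2}{8\sigma^3}E[D^2]\,,&
K_{10}&=\frac{\alpha\abs{a}b}{\sigma^2}\sqrt{P(N=0)E[D^2]}\,,\\
K_{11}&=\frac{\alpha\abs{a}b^2}{c\sigma^2\sqrt{2\pi}}\,\nu_2\,,&
K_{12}&=\frac{\alpha\abs{a}bd^3}{c^3\sigma^2}\,\nu_1\,,\\
K_{13}&=\frac{\alpha bc}{\sigma^2\sqrt{2\pi}}\,\nu_1\,.
\end{align*}}%
The following consequence of Theorem \ref{maintheo} contains this assertion.

\begin{cor}\label{original}
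In the setting of Theorem \ref{maintheo}, if $c>0$ and $D\geq0$, then
\begin{equation*}
d_\K(W,Z)\leq K_5+K_7+K_{10}+K_{13}+\tfrac12\bigl(K_6+K_{11}+K_{12}\bigr)\,.
\end{equation*}
\end{cor}

\begin{proof}
Since $\abs{a}\leq b$, we have $A_1\leq C_\K(K_6+K_{12})$. The Cauchy-Schwarz
inequality gives $A_2\leq K_5+K_{10}$. Finally, $A_3=K_{13}+\frac12K_{11}$.
\end{proof}

\begin{remark}\label{misprint}
In the arXiv version of \cite{Doe15}, the term $K_{12}$ is printed without the
factor $c^{-3}$, so that it is not invariant under rescaling of the summands.
This is a misprint: the factor is present in Lemma 4.2 there and is lost when
that lemma is inserted into the quantity called $B_6$. For $c\geq1$ the printed
inequality follows from Corollary \ref{original} as well. In general it is
false, as we show at the end of Section \ref{Appendix}.
\end{remark}

For centered summands the same argument needs no coupling.

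\begin{theorem}\label{meanzero}
If Assumption \ref{genass} holds with $a=0$, then
\begin{align*}
d_\W(W,Z)&\leq\sqrt{\frac2\pi}\,\frac\gamma\alpha+\frac{3d^3}{c^3\sqrt\alpha}\,,&
d_\K(W,Z)&\leq\frac{\gamma}{2\alpha}
+\frac{C_\K d^3}{c^3}E\bigl[N^{-1/2}1_{\{N\geq1\}}\bigr]\,.
\end{align*}
\end{theorem}

By Jensen's inequality for the last expectation, this implies
\cite[Theorem 2.7]{Doe15}. Closely related estimates are in \cite{Doe12}.

\section{Elements of Stein's method}\label{stein}
Let $h$ be $1$-Lipschitz or $h=h_z$. The Stein equation
\begin{equation}\label{steineq}
f'(x)-xf(x)=h(x)-E[h(Z)]
\end{equation}
has a bounded Lipschitz solution $f$. For $h=h_z$ we define $f'(z)$ by
\eqref{steineq}, so that the equation holds everywhere. By
\cite[Lemmas 2.3 and 2.4]{CGS}, for all $x,y\in\R$,
\begin{align}
\abs{f'(x)}\leq\sqrt{2/\pi}\,,\quad\abs{f'(x)-f'(y)}&\leq2\abs{x-y}
&&\text{if $h$ is $1$-Lipschitz},\label{boundw}\\
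\abs{f'(x)-f'(y)}&\leq1&&\text{if $h=h_z$}.\label{boundk}
\end{align}
The only other result we quote, which \cite{Doe15} uses as well, is the
Berry-Esseen theorem for a fixed number of i.i.d.\ summands: if $c>0$ and
$n\geq1$, then
\begin{equation}\label{be}
d_\K\Bigl(\frac{X_1+\dotsb+X_n-na}{c\sqrt n},Z\Bigr)
\leq\frac{C_\K d^3}{c^3\sqrt n}
\end{equation}
with an absolute constant $C_\K<1/2$, see \cite{KorShev12}.

Finally, if $U$ is integrable and $Y$ takes its values in an interval of length
$\ell$, then subtracting the midpoint of the interval from $Y$ shows that
\begin{equation}\label{cov}
\abs{\Cov(U,Y)}\leq\frac\ell2\,E\babs{U-E[U]}\leq\frac\ell2\sqrt{\Var(U)}\,.
\end{equation}
Taking $U=E[D\,|\,N]$, we get for every function $g$ with values in such an
interval
\begin{equation}\label{covd}
\abs{\Cov(D,g(N))}\leq\frac\ell2\,\Lambda\,.
\end{equation}

\section{Proof of Theorems \ref{maintheo} and \ref{meanzero}}\label{proof}
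Fix $h$ and $f$ as in Section \ref{stein}. For $m,n\in\Z_+$ let
$S_n:=X_1+\dotsb+X_n$ and $W_n:=(S_n-\alpha a)/\sigma$, so that $W=W_N$, and
define the numbers
\begin{align*}
F(n)&:=E[f(W_n)]\,,&
\eps(n)&:=\frac{nc^2}{\sigma^2}G(n)-\frac1\sigma E\bigl[(S_n-na)f(W_n)\bigr]\,,\\
G(n)&:=E[f'(W_n)]\,,&
R(n,m)&:=F(m)-F(n)-\frac a\sigma(m-n)G(n)\,.
\end{align*}
The following lemma does not involve the coupling. It is proved in Section
\ref{Appendix}.

\begin{lemma}\label{fixed}
For $m,n\in\Z_+$ consider the inequalities
\begin{equation}\label{incr}
\begin{split}
\abs{G(m)-G(n)}&\leq\frac{Lb}{\sigma}\abs{m-n}\,,\\
\abs{R(n,m)}&\leq\frac{Lb}{\sigma^2}
\Bigl(\frac b2+\abs{a}1_{\{m<n\}}\Bigr)(m-n)^2\,.
\end{split}
\end{equation}
\begin{enumerate}[{\normalfont (a)}]
\item If $h$ is $1$-Lipschitz, then $\abs{\eps(n)}\leq3nd^3/\sigma^3$ and
\eqref{incr} holds with $L=2$.
\item Let $h=h_z$ and let $X_1$ be Gaussian with $c>0$. Then $\eps(n)=0$, and
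\eqref{incr} holds with $L=\sigma/(c\sqrt{2\pi k})$ if $k:=\min(m,n)\geq1$.
Moreover, $\abs{G(m)-G(0)}\leq1$ and $\abs{R(0,m)}\leq bm/\sigma$.
\end{enumerate}
\end{lemma}

We first derive the identity behind all of the bounds. By \eqref{sbdef} we have
$E[D]=\gamma^2/\alpha$, that is, $\sigma^2=\alpha(c^2+a^2E[D])$. Hence, for
every bounded $g$,
\begin{equation}\label{weights}
E[g(N)]=\frac{\alpha}{\sigma^2}E\bigl[(c^2+a^2D)g(N)\bigr]
-\frac{\alpha a^2}{\sigma^2}\Cov\bigl(D,g(N)\bigr)\,.
\end{equation}
Write $\sigma W=(S-aN)+a(N-\alpha)$, condition on $N$ and use \eqref{sbdef} to
get
\begin{align*}
E[Wf(W)]&=\frac{c^2}{\sigma^2}E[NG(N)]-E[\eps(N)]
+\frac a\sigma E\bigl[(N-\alpha)F(N)\bigr]\\
&=\frac{\alpha c^2}{\sigma^2}E[G(N^s)]-E[\eps(N)]
+\frac{\alpha a}{\sigma}E\bigl[F(N^s)-F(N)\bigr]\,.
\end{align*}
All expectations exist because $f$ and $f'$ are bounded. We subtract this from
$E[f'(W)]=E[G(N)]$, expanded by \eqref{weights}. In view of \eqref{steineq}, the
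result is
\begin{equation}\label{master}
\begin{split}
E[h(W)]-E[h(Z)]&=E[\eps(N)]-\frac{\alpha a^2}{\sigma^2}\Cov\bigl(D,G(N)\bigr)\\
&\quad-\frac{\alpha c^2}{\sigma^2}E\bigl[G(N^s)-G(N)\bigr]
-\frac{\alpha a}{\sigma}E\bigl[R(N,N^s)\bigr]\,.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{maintheo} {\normalfont(a)}]
Let $h$ be $1$-Lipschitz. We bound the absolute values of the four terms in
\eqref{master} using Lemma \ref{fixed} (a). The first is at most
$3\alpha d^3/\sigma^3$. By \eqref{boundw} and \eqref{covd}, the second is at
most $\sqrt{2/\pi}\,\alpha a^2\Lambda/\sigma^2$. If $N'$ is an independent copy
of $N$, then
\begin{equation}\label{covn}
\alpha E\bigl[G(N^s)-G(N)\bigr]=\Cov\bigl(N,G(N)\bigr)
=\tfrac12E\bigl[(N-N')(G(N)-G(N'))\bigr]\,,
\end{equation}
so by \eqref{incr} the third is at most $2c^2b\gamma^2/\sigma^3$. Again by
\eqref{incr}, the fourth is at most
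$\alpha\sigma^{-3}E\bigl[(\abs{a}b^2+2a^2b1_{\{D<0\}})D^2\bigr]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheo} {\normalfont(b)}]
Define $\widetilde W_n$ and $\widetilde W$ like $W_n$ and $W$, but with Gaussian
summands of mean $a$ and variance $c^2$. This leaves $b$ and $\sigma$ unchanged.
Let $\psi(n):=d_\K(W_n,\widetilde W_n)\in[0,1]$. Then $\psi(0)=0$, and
$\psi(n)\leq C_\K d^3/(c^3\sqrt n)$ for $n\geq1$ by \eqref{be}. Conditioning on
$N$ and applying \eqref{weights} and \eqref{covd} with $g=\psi$, we obtain
\begin{equation}\label{step1}
d_\K(W,\widetilde W)\leq E[\psi(N)]\leq
A_1+\frac{\alpha a^2}{2\sigma^2}\Lambda\,.
\end{equation}
Now apply \eqref{master} to $\widetilde W$ with $h=h_z$, and use Lemma
\ref{fixed} (b). The first term vanishes. By \eqref{boundk}, the values of $G$
lie in an interval of length one, so by \eqref{covd} the second term is at most
$\alpha a^2\Lambda/(2\sigma^2)$ in absolute value. The last two terms together
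are bounded by
\begin{equation*}
\frac{\alpha}{\sigma^2}
E\Bigl[c^2\abs{G(N^s)-G(N)}+\abs{a}\sigma\abs{R(N,N^s)}\Bigr]\,.
\end{equation*}
On $\{N=0\}$ the integrand is at most $c^2+\abs{a}bD$, which contributes $A_2$.
On $\{N\geq1\}$ we have $k=\min(N,N^s)\geq1$, and \eqref{incr} with
$L=\sigma/(c\sqrt{2\pi k})$ gives the contribution $A_3$. Thus
\begin{equation}\label{step2}
d_\K(\widetilde W,Z)\leq\frac{\alpha a^2}{2\sigma^2}\Lambda+A_2+A_3\,.
\end{equation}
Adding \eqref{step1} and \eqref{step2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meanzero}]
For $a=0$ we have $\sigma^2=\alpha c^2$, and by \eqref{covn} the right hand side
of \eqref{master} equals $E[\eps(N)]-\Cov(N,G(N))/\alpha$. Lemma \ref{fixed}
(a), \eqref{boundw} and \eqref{cov} give the Wasserstein bound. Lemma
\ref{fixed} (b), \eqref{boundk} and \eqref{cov} give
$d_\K(\widetilde W,Z)\leq\gamma/(2\alpha)$, to which we add
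$d_\K(W,\widetilde W)\leq E[\psi(N)]$.
\end{proof}

\section{Proofs of auxiliary results}\label{Appendix}

\begin{proof}[Proof of Lemma \ref{fixed}]
Put $k:=\min(m,n)$ and $u(x):=E[f'(W_k+x)]$. We claim that \eqref{incr} holds
whenever $u$ is $L$-Lipschitz. If $m\geq n$, then $V:=W_m-W_n$ is independent of
$W_n$, with $E[V]=a(m-n)/\sigma$ and
$E\abs{V}\leq\sqrt{E[V^2]}\leq b(m-n)/\sigma$. By Fubini's theorem,
\begin{equation}\label{taylor}
G(m)-G(n)=E\bigl[u(V)-u(0)\bigr]\,,\qquad
R(n,m)=E\int_0^V\bigl(u(x)-u(0)\bigr)\,dx\,.
\end{equation}
These are at most $LE\abs{V}$ and $LE[V^2]/2$ in absolute value, which gives
\eqref{incr}. The case $m<n$ follows by exchanging $m$ and $n$, since
\begin{equation*}
R(n,m)=-R(m,n)+\frac a\sigma(n-m)\bigl(G(n)-G(m)\bigr)\,.
\end{equation*}
This proves the claim. Note also that $\eps(0)=0$.

(a) By \eqref{boundw}, $u$ is $2$-Lipschitz. For $n\geq1$, the centered variable
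$\xi:=(X_1-a)/\sigma$ is independent of $T:=W_n-\xi$. By the symmetry of the
summands,
\begin{align*}
\eps(n)/n&=E[\xi^2]\,E[f'(T+\xi)]-E[\xi f(T+\xi)]\\
&=E[\xi^2]\,E\bigl[f'(T+\xi)-f'(T)\bigr]
-E\bigl[\xi\bigl(f(T+\xi)-f(T)-\xi f'(T)\bigr)\bigr]\,.
\end{align*}
Hence $\abs{\eps(n)}/n\leq2E[\xi^2]E\abs{\xi}+E\abs{\xi}^3\leq3d^3/\sigma^3$, by
\eqref{boundw} and H\"older's inequality.

(b) Let $k\geq1$ and $s:=c\sqrt k/\sigma$. We may write $W_k=w+sZ$ with a
constant $w$ and $sZ=(S_k-ka)/\sigma$. Gaussian integration by parts gives
$E[sZf(w+sZ)]=s^2E[f'(w+sZ)]$, that is, $\eps(k)=0$. Differentiating the
Gaussian density and using \eqref{boundk} and \eqref{cov}, we find
\begin{equation*}
\abs{u'(x)}=\frac1s\babs{E\bigl[Zf'(w+x+sZ)\bigr]}
\leq\frac{E\abs{Z}}{2s}=\frac{\sigma}{c\sqrt{2\pi k}}\,.
\end{equation*}
The last two bounds of the lemma follow from \eqref{taylor} with $n=0$, because
$\abs{u(x)-u(0)}\leq1$ by \eqref{boundk}.
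\end{proof}

The proofs of the theorems are now complete. It remains to show that $K_{12}$
cannot be replaced by the misprinted term $c^3K_{12}$.

\begin{proof}[Proof of the last claim of Remark \ref{misprint}]
For an integer $t\geq2$ put $\lambda:=t^{12}$ and $\ell:=t^3$. Asymptotic
statements refer to $t\to\infty$. Let $p_k:=e^{-\lambda}\lambda^k/k!$ and
$r:=p_\lambda/p_{\lambda+\ell-1}=\prod_{j=1}^{\ell-1}(1+j/\lambda)$. Let
$P(N=k)$ be proportional to
\begin{equation*}
w_k:=p_k1_{\{k<\lambda\}}+\ell p_\lambda1_{\{k=\lambda\}}
+rp_k1_{\{k\geq\lambda+\ell\}}\,.
\end{equation*}
Since $r\to1$ and $\max_kp_k=p_\lambda\sim t^{-6}/\sqrt{2\pi}$, we have
$\sum_kw_k\to1$ and $P(N=\lambda)\sim t^{-3}/\sqrt{2\pi}$. Put $D:=1$ on
$\{N\neq\lambda\}$. Given $N=\lambda$, let $D=\ell$ with probability $1/\ell$
and $D=0$ otherwise. Using $p_{\lambda-1}=p_\lambda=rp_{\lambda+\ell-1}$, we see
that, with the same normalization, $N+D$ has the weights
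\begin{equation*}
p_{k-1}1_{\{1\leq k<\lambda\}}+\ell p_\lambda1_{\{k=\lambda\}}
+rp_{k-1}1_{\{k\geq\lambda+\ell\}}=\frac{kw_k}{\lambda}\,.
\end{equation*}
Hence $\alpha=\lambda$, and $N+D$ has the $N$-size biased distribution. From
$E[D\,|\,N]=1$ we get $\Lambda=0$ and $\gamma^2=\lambda$. Chebyshev's inequality
and $E[D^2\,|\,N]=1+(\ell-1)1_{\{N=\lambda\}}$ then give
\begin{gather*}
P(N\leq\lambda/2)=O(t^{-12})\,,\qquad\nu_0,\nu_1,\nu_2=O(t^{-6})\,,\\
E[D^2]=O(1)\,,\qquad E\bigl[(E[D^2\,|\,N])^2\bigr]=O(t^3)\,.
\end{gather*}
Let $X_1$ take each of the values $1\pm t^4$ with probability $1/(2\lambda)$,
and the value $1$ otherwise. Then $a=d=1$, $c=t^{-2}$, $b\to1$ and
$\sigma\sim t^6$. Consequently $K_4$, $K_6$ and $K_{11}$ are $O(t^{-4})$ and
$K_8=O(t^{-9/2})$, while $c^3K_{12}$ and all the remaining $K_j$, $j\neq12$, are
$O(t^{-6})$. So the misprinted bound is $O(t^{-4})$. On the other hand,
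\begin{equation*}
2d_\K(W,Z)\geq P(W=0)\geq P(N=\lambda)\Bigl(1-\frac1\lambda\Bigr)^{\lambda}
\sim\frac{t^{-3}}{e\sqrt{2\pi}}\,,
\end{equation*}
and that bound fails for large $t$.
\end{proof}

\end{document}
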